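\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\TW}{\mathrm{TW}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Precise deviations for $\beta$-ensembles]{Precise Deviations for the Largest Particles of $\beta$-Ensembles: the Upper Tail at All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the joint density of the $k$ largest particles of a $\beta$-ensemble to leading order, with a relative error of optimal size, by one formula that covers moderate, large and superlarge deviations. It holds for every $\beta>0$ and every regular one-cut potential that is smooth near the support of the equilibrium measure. Eichelsbacher, Kriecherbauer and Sch\"uler treated $\beta=2$, $k=1$ and convex analytic potentials, under two further hypotheses in the superlarge regime. We show that one of these is superfluous and that the other is necessary for their formula. We also prove the complete right tail expansion of the Tracy--Widom $\beta$ laws, including the constant, that was predicted by Borot and Nadal. The proofs combine loop equations with stochastic monotonicity.
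\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and general assumptions}

Fix $\beta>0$ and put $\tau:=\beta/2$. We study $N$ particles on the real line with joint density proportional to
\begin{gather}\label{model}
\prod_{1\le i<j\le N}|\lambda_i-\lambda_j|^{\beta}\prod_{i=1}^N e^{-\tau NV(\lambda_i)} .
\end{gather}
They are labelled so that $\lambda_1>\dots>\lambda_N$, and their law is denoted by $\PP_{N,V}$. For $\beta=2$ this is the determinantal ensemble of \cite{EKS}. For general $\beta$ no such structure is available.

Let $\mu$ be the equilibrium measure, that is, the probability measure minimizing $\iint\log|x-y|^{-1}\dd\mu\dd\mu+\int V\dd\mu$. There is a constant $l$ such that
\begin{gather*}
\eta(x):=V(x)-2\int\log|x-y|\dd\mu(y)-l
\end{gather*}
is non-negative and vanishes on the support of $\mu$. We say that $V$ satisfies $(\mathbf A)$ if the following hold.
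\begin{enumerate}
\item $V\colon\R\to\R$ is continuous and $\liminf_{|x|\to\infty}V(x)/\log|x|>2$.
\item The support of $\mu$ is $[-2,2]$, and $V$ is $C^\infty$ in a neighborhood of it. Moreover $\dd\mu=G\dd\mu_0$, where $\dd\mu_0=\frac1{2\pi}\sqrt{4-x^2}\dd x$ and $G$ is smooth and strictly positive on $[-2,2]$.
\item $\eta>0$ outside $[-2,2]$.
\end{enumerate}
Any other interval can be mapped to $[-2,2]$ by an affine change of variables. After this normalization, $(\mathbf A)$ is satisfied by all potentials of \cite{EKS}, namely the real analytic $V$ that tend to infinity and have strictly increasing derivative.

\subsection{Functions attached to the equilibrium measure}

We write $\nu(f)$ for $\int f\dd\nu$. Let $\dd\omega=\dd x/\big(\pi\sqrt{4-x^2}\big)$ be the arcsine law on $[-2,2]$, and set
\begin{gather*}
Df(x,y):=\frac{f(x)-f(y)}{x-y},\qquad Tf(x):=\int Df(x,y)\dd\omega(y),\qquad g(z):=\int\frac{\dd\mu(y)}{z-y}.
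\end{gather*}
For $x>2$ define
\begin{gather*}
\sigma(x):=\sqrt{x^2-4},\qquad \varphi(x):=\frac{x+\sigma(x)}2,\qquad H(x):=\sigma(x)\int\frac{\log G(y)}{x-y}\dd\omega(y).
\end{gather*}
Thus $H$ is the harmonic extension of $\log G$, with $H(2+)=\log G(2)$ and $H(\infty)=\omega(\log G)$. The following facts are standard, see \cite[Chapter~11]{PS} and \cite[Section~1.2]{EKS}:
\begin{gather}\label{facts}
\omega(V')=0,\qquad \omega(xV')=2,\qquad l=\omega(V),\qquad G=TV',\qquad \eta'=V'-2g=\sigma G .
\end{gather}
The fourth formula extends $G$ to a neighborhood of $[-2,2]$, and the fifth holds for $x>2$ in that neighborhood. With $\gamma:=G(2)^{2/3}$, the edge scaling is $t(s):=2+s/(\gamma N^{2/3})$.

\subsection{Fluctuations and deviations: earlier work}

For $V(x)=x^2/2$, Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that $N^{2/3}(\lambda_k-2)$ converges in law to a random variable $\TW_\beta^{(k)}$, the $k$th point of the Airy$_\beta$ process. The law of $\TW_\beta:=\TW_\beta^{(1)}$ is the Tracy--Widom $\beta$ law. Its tails are known precisely for $\beta=1,2,4$ \cite{BBD}. For general $\beta$, Dumaz and Vir\'ag \cite{DV} showed that
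\begin{gather*}
\PP(\TW_\beta>s)=s^{-3\beta/4}\exp\Big(-\tfrac23\beta s^{3/2}+\OO\big(\sqrt{\log s}\big)\Big).
\end{gather*}
Borot and Nadal \cite{BN} predicted the constant and all corrections, by a matching argument that they present as heuristic.

For finite $N$, Eichelsbacher, Kriecherbauer and Sch\"uler \cite[Theorem~1.1]{EKS} proved, for $\beta=2$ and the convex analytic potentials described above, that
\begin{gather}\label{EKS}
\PP_{N,V}(\lambda_1>t)=\frac{e^{-N\eta(t)}}{2\pi N\sigma(t)^2\eta'(t)}\Big(1+\OO\Big(\frac1{N(t-2)^{3/2}}\Big)\Big)
\end{gather}
for $t$ in bounded subsets of $(2,\infty)$. In \cite[Theorem~1.5]{EKS} they reach unbounded $t$, with error $\OO(1/N)$, under two more hypotheses. One concerns the analytic continuation of $V$ and its growth near $+\infty$. The other is that $V''/V'^2$ stays bounded.

For general $\beta$, precise asymptotics at a \emph{fixed} distance from the edge were computed in the Gaussian case in \cite{For,BN}. For analytic $V$ they are accessible through the expansions of Borot and Guionnet \cite{BG}. In the moderate regime, the finite $N$ results that we know of are on the logarithmic scale. For the Hermite and Laguerre ensembles, the exponent $3/2$ is due to \cite{LR} and the constant $2\beta/3$ to \cite{BBBK}, see also \cite[Appendix~A]{BX}. Baslingker \cite{Bas} recently obtained the constant $2\beta k/3$ for $\lambda_k$. His upper bound requires $\beta=1$ or $\beta\ge2$ at finite $N$, and $\beta\ge2/k$ in the limit. For general analytic one-cut potentials, Bourgade, Mody and Pain \cite[Corollary~1.6]{BMP} bound $\PP_{N,V}(\lambda_1>t(s))$ by $C\exp(-cs^{3/4})$. Related precise results on large gaps at $\beta=2$ are due to Liu \cite{Liu}.

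\subsection{Precise deviations I: moderate, large and superlarge deviations}

For $x>2$ put
\begin{gather*}
\mathcal D_N(x):=\frac{\Gamma(1+\tau)}{2\pi\tau^\tau}\,N^{1-\tau}\sigma(x)^{1-3\tau}\Big(\frac{e^{H(x)}}{\varphi(x)}\Big)^{1-\tau}e^{-\tau N\eta(x)},\qquad
\eps_N(x):=\frac1{N\min(x-2,1)^{3/2}} .
\end{gather*}
Let $p_{N,k}$ be the joint density of $(\lambda_1,\dots,\lambda_k)$. Throughout, $k$ is fixed and constants may depend on $V$, $\beta$ and $k$.

\begin{Theorem}\label{thm1}
Let $\beta>0$, $k\ge1$, and let $V$ satisfy $(\mathbf A)$. There are $C_0$ and $N_0$ such that, uniformly for $N\ge N_0$ and $x_1>\dots>x_k\ge2+C_0N^{-2/3}$,
\begin{gather*}
p_{N,k}(x_1,\dots,x_k)=\prod_{j=1}^k\mathcal D_N(x_j)\prod_{i<j}\Big(\frac{\varphi(x_i)-\varphi(x_j)}{\varphi(x_i)\varphi(x_j)-1}\Big)^{\beta}\,\big(1+\OO(\eps_N(x_k))\big).
\end{gather*}
In particular, uniformly for all $t\ge2+C_0N^{-2/3}$,
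\begin{gather}\label{inttail}
\PP_{N,V}(\lambda_1>t)=\big(1+\OO(\eps_N(t))\big)\int_t^\infty\mathcal D_N(x)\dd x .
\end{gather}
\end{Theorem}

Away from the support, $V$ is only assumed to be continuous, so \eqref{inttail} cannot be simplified in general. Where $\eta'(t)>0$ we define
\begin{gather*}
\mathcal F_{N,k}(t):=c_k\Big(\frac{\mathcal D_N(t)}{\tau N\eta'(t)}\Big)^k\big(\tau N\eta'(t)\sigma(t)^2\big)^{-\tau k(k-1)},\qquad
c_k:=\frac1{k!}\prod_{j=1}^k\frac{\Gamma(1+j\tau)\Gamma(1+(j-1)\tau)}{\Gamma(1+\tau)} .
\end{gather*}
For $\beta=2$ and $k=1$ this is the leading term in \eqref{EKS}.

\begin{Theorem}\label{thm2}
Let $\beta>0$, $k\ge1$, and let $V$ satisfy $(\mathbf A)$. Consider, for all sufficiently large $N$, the relation
\begin{gather}\label{closed}
\PP_{N,V}(\lambda_k>t)=\mathcal F_{N,k}(t)\big(1+\OO(\eps_N(t))\big).
\end{gather}
\begin{enumerate}
\item[a)] There is $t_0>2$ such that \eqref{closed} holds uniformly on $(2,t_0]$.
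\item[b)] If $V$ is $C^2$ and convex on $[2,\infty)$, then a) is true for every finite $t_0$.
\item[c)] Let $V$ be as in b). If $V''(x)/V'(x)^2$ is bounded as $x\to\infty$, then \eqref{closed} holds uniformly on $(2,\infty)$. For $k=1$ this condition is also necessary.
\end{enumerate}
\end{Theorem}

So the first extra hypothesis of \cite[Theorem~1.5]{EKS} can be dropped and the second cannot. The second does not follow from convexity and analyticity. It fails for the entire functions with $V''(x)=1+\sum_{j\ge1}j^3e^{-j^{10}(x-j)^2}$, for which $V'(x)=x+\OO(1)$ and $V''(j)\ge j^3$.

\subsection{Precise deviations II: the Tracy--Widom $\beta$ laws}

Set
\begin{gather*}
\mathcal T_k(s):=c_k\Big(\frac{\Gamma(\beta/2)}{2\pi}\Big)^k\big(4\beta s^{3/2}\big)^{-\beta k^2/2}e^{-\frac23\beta ks^{3/2}} .
\end{gather*}

\begin{Corollary}\label{cor}
Let $\beta>0$, $k\ge1$, and let $V$ satisfy $(\mathbf A)$.
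\begin{enumerate}
\item[a)] There is $c>0$ such that, uniformly for large $N$ and $1\le s\le cN^{2/3}$,
\begin{gather*}
\PP_{N,V}(\lambda_k>t(s))=\mathcal T_k(s)\,e^{-k\tau\left(N\eta(t(s))-\frac43s^{3/2}\right)}\Big(1+\OO\big(s^{-3/2}+s^{1/2}N^{-1/3}\big)\Big).
\end{gather*}
\item[b)] $\PP\big(\TW^{(k)}_\beta>s\big)=\mathcal T_k(s)\big(1+\OO(s^{-3/2})\big)$ as $s\to\infty$.
\item[c)] If $s_N\to\infty$ and $s_N=o(N^{4/15})$, then $\PP_{N,V}(\lambda_k>t(s_N))/\PP\big(\TW_\beta^{(k)}>s_N\big)\to1$. For $V(x)=x^2/2$ this fails when $s_N=N^{4/15}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For $t=t(s)$ we have $N\eta'\sigma^2=NG\sigma^3=8s^{3/2}(1+\OO(t-2))$. By \eqref{Hprime} below, $e^H/(\varphi G)=1+\OO(\sqrt{t-2})$. Hence a) is a restatement of Theorem~\ref{thm2}~a). By \eqref{facts},
\begin{gather*}
N\eta(t(s))=\tfrac43s^{3/2}+\OO\big(s^{5/2}N^{-2/3}\big).
\end{gather*}
Taking $V(x)=x^2/2$ and letting $N\to\infty$ at fixed $s$ gives b). The first claim of c) follows from a) and b). For $V(x)=x^2/2$ the error term in the last display is asymptotic to $\frac1{10}s^{5/2}N^{-2/3}$, which gives the second claim.
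\end{proof}

For $k=1$ we can go to all orders. The next theorem is the prediction \cite[Proposition~1.1]{BN}.

\begin{Theorem}\label{thm3}
There are polynomials $R_n$ with rational coefficients and $\deg R_n\le n+1$ such that, for every $\beta>0$ and $K\ge1$, as $s\to\infty$,
\begin{gather*}
\PP(\TW_\beta>s)=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\,s^{-3\beta/4}\exp\bigg(-\frac23\beta s^{3/2}+\frac\beta2\sum_{n=1}^{K-1}R_n\Big(\frac2\beta\Big)s^{-3n/2}+\OO\big(s^{-3K/2}\big)\bigg).
\end{gather*}
They are computed by the recursion in Section~\ref{sec4}. The first two are
\begin{gather*}
R_1(X)=\tfrac1{24}(-5X^2+9X-39),\qquad R_2(X)=\tfrac5{64}(11X^2-19X+36).
\end{gather*}
\end{Theorem}

\begin{Remark}
Neither $R_1$ nor the corresponding coefficient $y_1$ for the density, see \eqref{yvalues}, has a real zero. Take $V(x)=x^2/2$ and $k=1$, and let $N\to\infty$ and then $s\to\infty$. This shows that there is no $\beta$ for which $\OO(\eps_N)$ can be replaced by $o(\eps_N)$ in Theorem~\ref{thm1} or~\ref{thm2}. We do not treat several cuts or singular edges, and we have not tried to minimize the number of derivatives of $V$ that is used.
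\end{Remark}

\subsection{Overview of the proofs}

We begin as in \cite{BN}. The logarithmic derivative of $p_{N,k}$ is the mean of a linear statistic of the other $N-k$ particles. We evaluate it by a loop equation, a method that goes back to Johansson \cite{Joh}, and integrate from infinity. What has to be added is control of the \emph{conditioned} particles, without any loss in $N$, down to distance $C_0N^{-2/3}$ from the edge. We obtain it from the FKG inequality, which traps the conditioned system between two parts of the unconditioned one.

This is carried out in Section~\ref{sec2}, where the integration constant is found by interpolating to the Gaussian potential, as in \cite{BG}. Sections~\ref{sec3} and~\ref{sec4} prove Theorems~\ref{thm2} and~\ref{thm3}. The bounds for the unconditioned system are proved in Appendix~\ref{app}. They adapt the concentration argument of \cite{MM} and the moment method of \cite{BMP}; the latter is extended to non-analytic potentials.

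\section{Proof of Theorem \ref{thm1}}\label{sec2}

\subsection{Notation and loop equations}

Choose $\delta\in(0,1)$ so that $V$ is smooth near $J:=[-2-\delta,2+\delta]$ and $G>0$ on $J$. For a weight $W\ge0$ let
\begin{gather*}
Z_n[W]:=\int_{J^n}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^nW(\lambda_i)e^{-\tau NV(\lambda_i)}\dd\lambda ,
\end{gather*}
and let $\PP_n[W]$ be the corresponding law of the decreasingly ordered particles. Put $\PP:=\PP_N[1]$, with expectation $\E$. For $x=(x_1,\dots,x_k)$ with $x_1>\dots>x_k$ put
\begin{gather*}
W_x(\lambda):=\prod_{j=1}^k(x_j-\lambda)_+^\beta,\qquad \Q_x:=\PP_{N-k}[W_x],
\end{gather*}
with expectation $\E_x$. We also allow $x=\infty$, with $W_\infty:=1$ and $x_k:=\infty$. Thus the particles are confined to $J$; this restriction is removed at the end of the section.

In this section and in the appendix, $V$ may be replaced on $J$ by $V_\theta:=\theta V+(1-\theta)\lambda^2/2$ with $\theta\in[0,1]$. The objects $\mu$, $G$, $\eta$ are then replaced by the corresponding convex combinations, for example $G_\theta=\theta G+1-\theta$. All bounds are uniform in $\theta$.

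Let $L:=\sum_i\delta_{\lambda_i}$ and $M:=L-N\mu$. With $n$ particles, $M$ has total mass $n-N$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Constants may depend on $q$ and on an arbitrary exponent $K$.

A smooth function $\Phi$ on $J^2$ extends to a $2\pi$-periodic one, so that
\begin{gather}\label{fourier}
\Phi(\lambda,y)=\sum_{p\in\mathbb Z^2}\Phi_p\,e^{ip_1\lambda}e^{ip_2y},\qquad|\Phi_p|\le C_m\|\Phi\|_{C^m}(1+|p|)^{-m}.
\end{gather}
We use this to pass from bounds on $M(f)$ to bounds on $M^{\otimes2}(\Phi):=\iint\Phi\dd M\dd M$.

Following \cite{BFG}, set $\Xi\psi:=V'\psi-2\int D\psi(\cdot,y)\dd\mu(y)$, and write $\Xi_0$ for this operator when $V=\lambda^2/2$. Let $\partial_\psi:=\sum_i\psi(\lambda_i)\partial_{\lambda_i}$. Integration by parts, together with the Euler--Lagrange relation $\mu^{\otimes2}(D\psi)=\mu(V'\psi)$, gives the loop equation under $\PP_n[W]$, for $W=1$ or $W=W_x$:
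\begin{gather}\label{loop}
\tau N\,\E\big[F\,M(\Xi\psi)\big]=\E\Big[F\big((1-\tau)L(\psi')+L(\psi W'/W)+\tau M^{\otimes2}(D\psi)\big)+\partial_\psi F\Big].
\end{gather}
Here $\psi$ is smooth and $F$ is a Lipschitz function of the particles. No boundary terms occur if $\psi$ is supported in a compact subset of the interior of $J\cap\{W>0\}$, or if $F$ vanishes unless all particles lie in such a set.

For smooth $f$ we have
\begin{gather}
\Xi_0Tf=f-\omega(f),\qquad \omega(Tf)=\tfrac14\big(f(2)-f(-2)\big),\qquad(\lambda^2-4)T^2f=f-f_{\rm lin},\label{id1}\\
(4-\lambda^2)(Tf)'-\lambda Tf=(4-\lambda^2)T(f')-\lambda\,\omega(f')-\omega(yf'(y)),\label{id2}
\end{gather}
where $f_{\rm lin}$ is the affine function that agrees with $f$ at $\pm2$. Indeed, for $f=1/(u-\lambda)$ with large $u$ we have $\omega(f)=1/\sigma(u)$, $\mu_0(f)=1/\varphi(u)$, $Df=f\otimes f$ and $Tf=f/\sigma(u)$, and the identities are checked by substitution. Expanding in $1/u$ gives them for polynomials, and the general case follows by density.

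By \eqref{facts} and \eqref{id1}, $V'=\Xi_0G$. This implies $\Xi(\psi/G)=\Xi_0\psi$ for every $\psi$. Therefore
\begin{gather}\label{inverse}
\psi_f:=Tf/G\qquad\text{solves}\qquad\Xi\psi_f=f-\omega(f).
\end{gather}

Finally we need a cutoff. Let $\vartheta$ be smooth and non-increasing, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $0<h\le\delta$ put
\begin{gather*}
\Theta_h:=\vartheta\Big(\frac{\lambda_{\max}-2}h\Big)\vartheta\Big(\frac{-2-\lambda_{\min}}\delta\Big),\qquad I_h:=\Big[-2-\frac\delta2,\,2+\frac h2\Big],\qquad\eps:=\frac1{Nh^{3/2}} .
\end{gather*}
Then $\Theta_h=0$ unless all particles lie in $I_h$. For $f$ smooth on $I_h$ define
\begin{gather*}
[f]_h:=\max_{0\le j\le m}\,\sup_{\lambda\in I_h}(h+|\lambda-2|)^{1+j}|f^{(j)}(\lambda)| .
\end{gather*}
The integer $m$ is fixed by the next lemma, which is proved in Appendix~\ref{app}.

\begin{Lemma}\label{apriori}
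There is $m\ge5$ such that the following hold under $\PP$, for all $q$ and $K$ and for $N^{-2/3}\le h\le\delta$.
\begin{enumerate}
\item[i)] $\PP(\lambda_N<-2-\delta/4)\le Ce^{-cN}$ and $\PP(\lambda_1>2+h/4)\le C\eps^K$.
\item[ii)] If $f$ is continuous on $J$, smooth on $I_h$ and constant on either side of $I_h$, then $\|M(f)\|_q\le Ch^{-1}[f]_h$.
\end{enumerate}
\end{Lemma}

\subsection{Monotonicity}

\begin{Lemma}\label{mono}
Let $F$ be bounded and non-decreasing in each coordinate, and let $x_k>2$. Then
\begin{gather*}
\E\big[F(\lambda_{k+1},\dots,\lambda_N)\,\big|\,\lambda_1\le x_k\big]\le\E_x[F]\le\E\big[F(\lambda_1,\dots,\lambda_{N-k})\big].
\end{gather*}
For large $N$ the same holds with $\R$ in place of $J$.
\end{Lemma}

\begin{proof}
The density $P$ of $\PP_n[W]$ is a product of functions of one variable and of the factors $(\lambda_i-\lambda_j)_+^\beta$ with $i<j$. Since $t\mapsto t_+^\beta$ is log-concave, $P(\lambda\vee\lambda')P(\lambda\wedge\lambda')\ge P(\lambda)P(\lambda')$. By the FKG inequality for such densities \cite{KR}, any two non-decreasing functions are non-negatively correlated. Hence $\PP_n[\varrho W]$ is stochastically smaller than $\PP_n[W]$ if $\varrho\ge0$ is non-increasing, and larger if $\varrho$ is non-decreasing.

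Under $\PP$, given that the $k$ largest particles are at $y$, the others have law $\Q_y$. If $y_1\le x_k$, then $W_y=\varrho W_x$ with $\varrho$ non-increasing. So $\Q_y$ is smaller than $\Q_x$, and averaging over $y$ gives the first inequality.

Next, $W_x$ is non-increasing, so $\Q_x$ is smaller than $\Q_\infty$. Given that the $k$ smallest particles are at $y$, the others have law $\PP_{N-k}\big[\prod_j(\lambda-y_j)_+^\beta\big]$, which is larger than $\Q_\infty$. Averaging gives the second inequality. On $\R$, all normalizing integrals are finite for large $N$ by $(\mathbf A)(1)$.
\end{proof}

From now on $h=h(x):=\min(x_k-2,\delta)$ and $h\ge C_0N^{-2/3}$. By Lemma~\ref{apriori} we may fix $C_0$ so large that $\PP(\lambda_1\le x_k)\ge\frac12$.

\begin{Lemma}\label{cond}
For all $q$ and $K$, and uniformly in $x$ $($including $x=\infty)$,
\begin{gather*}
\Q_x(\Theta_h<1)\le C\eps^K,\qquad\big\|\one_{\{\Theta_h>0\}}M(f)\big\|_{L^q(\Q_x)}\le Ch^{-1}[f]_h .
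\end{gather*}
\end{Lemma}

\begin{proof}
The event $\{\lambda_{\max}>2+h/4\}$ is increasing and $\{\lambda_{\min}<-2-\delta/4\}$ is decreasing. So the first bound follows from Lemmas~\ref{mono} and~\ref{apriori}~i).

For the second, let $f$ be real with $[f]_h\le1$. The function $f_1:=1/(2+h-\lambda)$ satisfies $[f_1]_h\le C$ and $f_1'\ge|f'|$ on $I_h$. Writing $f=(f+f_1)-f_1$, we may assume that $f$ is non-decreasing with $[f]_h\le C$. Extend $f$ by constants to $J$. Then $|f|\le C/h$, so removing $k$ particles changes $M(f)$ by at most $C/h$. Lemma~\ref{mono} gives
\begin{gather*}
\E_x\big[M(f)_+^q\big]\le\E\big[(|M(f)|+C/h)^q\big],\qquad\E_x\big[M(f)_-^q\big]\le2\,\E\big[(|M(f)|+C/h)^q\big].
\end{gather*}
Now apply Lemma~\ref{apriori}~ii).
\end{proof}

Enlarge $C_0$ so that $\E_x\Theta_h\ge\frac12$, and set $\widetilde\E_x[F]:=\E_x[\Theta_hF]/\E_x[\Theta_h]$. Let $r_j(\lambda):=1/(x_j-\lambda)$. We apply \eqref{loop} to $\Theta_hF$, and bound the term containing $\partial_\psi\Theta_h$ by Cauchy--Schwarz and Lemma~\ref{cond}. For $\psi$ smooth on $I_h$ this gives
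\begin{align}
\tau N\,\widetilde\E_x\big[F\,M(\Xi\psi)\big]={}&\widetilde\E_x\Big[F\Big((1-\tau)L(\psi')-2\tau\sum_{i=1}^kL(\psi r_i)+\tau M^{\otimes2}(D\psi)\Big)+\partial_\psi F\Big]\nonumber\\
&+\OO\Big(\eps^Kh^{-1}\sup_{I_h}|\psi|\;\big\|\one_{\{\Theta_h>0\}}F\big\|_{L^2(\Q_x)}\Big).\label{loopx}
\end{align}

\subsection{Two ratios of partition functions}

Write $\varphi_j:=\varphi(x_j)$ and $\sigma_j:=\sigma(x_j)$, and define
\begin{align*}
S(x):={}&\sum_{j}\Big[2\tau N\!\int\!\log(x_j-y)\dd\mu(y)-2\tau k\log\varphi_j+(1-\tau)\big(\log(1-\varphi_j^{-2})+H(x_j)-H(\infty)\big)\Big]\\
&-2\tau\sum_{i,j}\log\Big(1-\frac1{\varphi_i\varphi_j}\Big).
\end{align*}

\begin{Lemma}\label{ratioA}
Uniformly in $x$, we have $\log\big(Z_{N-k}[W_x]/Z_{N-k}[1]\big)=S(x)+\OO(\eps)$.
\end{Lemma}

\begin{proof}
Let $\widetilde Z(x):=Z_{N-k}[W_x]\,\E_x\Theta_{h(x)}$. By Lemma~\ref{cond}, $\log\widetilde Z(x)=\log Z_{N-k}[W_x]+\OO(\eps^K)$. We move all the points at once, along $x(u):=x+u(1,\dots,1)$. The function $\widetilde Z(x(u))$ is locally Lipschitz in $u$. With all quantities on the right evaluated at $x(u)$,
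\begin{gather}\label{deriv}
\frac{\mathrm d}{\mathrm du}\log\widetilde Z(x(u))=2\tau\sum_j\widetilde\E_xL(r_j)+\OO\big(\eps^Kh^{-1}\one_{\{h<\delta\}}\big).
\end{gather}
The error comes from the dependence of the cutoff on $h$.

Fix $j$ and apply \eqref{loopx} with $F=1$ and $\psi=r_j/(\sigma_jG)$. Then $\Xi\psi=r_j-1/\sigma_j$, so $M(\Xi\psi)=M(r_j)+k/\sigma_j$. We have
\begin{gather*}
[r_j]_h\le C/x_k,\qquad[fr_i]_h\le Ch^{-1}[f]_h,\qquad[ff_1]_h\le C[f]_h\|f_1\|_{C^m},\qquad\sigma_j\ge c\,x_k\sqrt h ,
\end{gather*}
and
\begin{gather*}
\sigma_jD\psi(\lambda,y)=\frac{r_j(\lambda)}{G(\lambda)}\,r_j(y)+D(1/G)(\lambda,y)\,r_j(y).
\end{gather*}
Expand $D(1/G)$ by \eqref{fourier}. Lemma~\ref{cond} then shows that $M(\psi')$, $M(\psi r_i)$ and $M^{\otimes2}(D\psi)$ have expectations of size $\OO(h^{-5/2}x_k^{-2})$. The last term of \eqref{loopx} obeys the same bound. Hence
\begin{gather}\label{mean}
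\widetilde\E_xM(r_j)=-\frac k{\sigma_j}+\Big(\frac1\tau-1\Big)\mu(\psi')-2\sum_i\mu(\psi r_i)+\OO\Big(\frac\eps{hx_k^2}\Big).
\end{gather}

We now evaluate the integrals. From $\mu_0(r_j)=1/\varphi_j$ and
\begin{gather}\label{jouk}
x_i-x_j=(\varphi_i-\varphi_j)\Big(1-\frac1{\varphi_i\varphi_j}\Big)
\end{gather}
we get $\mu_0(r_ir_j)=1/(\varphi_i\varphi_j-1)$, also for $i=j$. For $t>2$ and $|y|<2$,
\begin{gather*}
\partial_t\frac{\sigma(t)}{(t-y)\sqrt{4-y^2}}=\partial_y\frac{\sqrt{4-y^2}}{\sigma(t)(t-y)} .
\end{gather*}
An integration by parts therefore gives
\begin{gather}\label{Hprime}
H'(t)=-\frac2{\sigma(t)}\int\frac{(\log G)'(y)}{t-y}\dd\mu_0(y)=\OO\Big(\frac1{\sigma(t)}\Big).
\end{gather}
Consequently
\begin{gather*}
\mu(\psi r_i)=\frac1{\sigma_j(\varphi_i\varphi_j-1)},\qquad\mu(\psi')=\frac1{\sigma_j(\varphi_j^2-1)}+\frac12H'(x_j).
\end{gather*}
Since $\varphi'=\varphi/\sigma$, relation \eqref{mean} says that $2\tau\widetilde\E_xL(r_j)=\partial_{x_j}S(x)+\OO\big(\eps/(hx_k^2)\big)$.

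Along $x(u)$, $u\ge0$, the integrals of this error and of the error in \eqref{deriv} are $\OO(\eps)$, where $\eps$ is taken at $u=0$. As $u\to\infty$,
\begin{gather*}
S(x(u))-\beta k(N-k)\log u\to0,\qquad u^{-\beta k(N-k)}\widetilde Z(x(u))\to Z_{N-k}[1]\,\E_\infty\Theta_\delta .
\end{gather*}
Since $\E_\infty\Theta_\delta=1+\OO(N^{-K})$, the lemma follows.
\end{proof}

\begin{Lemma}\label{ratioB}
We have
\begin{gather*}
\frac{Z_{N-k}[1]}{Z_N[1]}=\bigg(\frac{\Gamma(1+\tau)}{2\pi(\tau N)^\tau}\,e^{\tau Nl+(1-\tau)H(\infty)}\bigg)^k\big(1+\OO(1/N)\big).
\end{gather*}
\end{Lemma}

Before the proof we compare $J$ with $\R$. Let $V$ satisfy $(\mathbf A)$. By the large deviations principle for the extreme particles \cite[Proposition~2.1]{BG}, the $\PP_{N,V}$-probability that some particle lies outside $J$ is at most $Ce^{-cN}$. In particular $\PP_{N,V}(\lambda_1\le x_k)\ge\frac13$ for large $N$. Lemma~\ref{mono} on $\R$ then gives the same exponential bound for the version of $\Q_x$ on $\R$. Marking integrals over $\R$ by a superscript, we obtain, uniformly in $x$ and including $x=\infty$,
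\begin{gather}\label{JR}
Z_N^\R[1]=Z_N[1]\big(1+\OO(e^{-cN})\big),\qquad Z^\R_{N-k}[W_x]=Z_{N-k}[W_x]\big(1+\OO(e^{-cN})\big).
\end{gather}

\begin{proof}[Proof of Lemma \ref{ratioB}]
For $V=\lambda^2/2$ we have $l=1$ and $H=0$. Mehta's integral \cite[Chapter~4]{Fbook} gives
\begin{gather*}
\frac{Z^\R_{n-1}[1]}{Z^\R_n[1]}=\frac{(\tau N)^{\frac12+\tau(n-1)}\,\Gamma(1+\tau)}{\sqrt{2\pi}\,\Gamma(1+n\tau)} .
\end{gather*}
So in this case the claim follows from Stirling's formula and \eqref{JR}. Put $v:=V-\lambda^2/2=\partial_\theta V_\theta$. Since $l=\omega(V)$ and $H(\infty)=\omega(\log G)$, it remains to show that for the potential $V_\theta$
\begin{gather}\label{goal}
\partial_\theta\log\frac{Z_{N-k}[1]}{Z_N[1]}=\tau Nk\,\omega(v)+k(1-\tau)\,\partial_\theta\,\omega(\log G_\theta)+\OO(1/N).
\end{gather}

Let $n\in\{N,N-k\}$, and let $\E^{(n)}$ refer to $\PP_n[1]$. By Lemmas~\ref{apriori} and~\ref{cond} with $h=\delta$, the event $\{\Theta_\delta<1\}$ has probability $\OO(N^{-K})$ for every $K$. So the cutoff can be dropped in \eqref{loop} up to negligible errors, and $\|M(f)\|_q\le C\|f\|_{C^m}$. Define
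\begin{gather*}
\nu(f):=\mu(\psi_f'),\qquad\mathfrak m_n:=-(N-n)\,\omega+(1/\tau-1)\,\nu .
\end{gather*}
Use \eqref{loop} with $\psi=\psi_f$, first for $F=1$ and then for $F=M(f_1)$. In view of \eqref{inverse} and \eqref{fourier},
\begin{gather*}
\E^{(n)}M(f)=\mathfrak m_n(f)+\OO(1/N),\\
\E^{(n)}\big[M(f)M(f_1)\big]=\mathfrak m_n(f)\mathfrak m_n(f_1)+\tau^{-1}\mu(\psi_ff_1')+\OO(1/N).
\end{gather*}
The implied constants are bounded by $C\|f\|_{C^{m'}}$ and $C\|f\|_{C^{m'}}\|f_1\|_{C^{m'}}$ for some fixed $m'$. The covariance term does not depend on $n$.

Now let $\psi:=\psi_v$, and write $\Delta$ for $\E^{(N-k)}-\E^{(N)}$. By the last display and \eqref{fourier},
\begin{gather*}
\Delta L(\psi')=-k\,\omega(\psi')+\OO(1/N),\qquad
\Delta M^{\otimes2}(D\psi)=k^2\omega(T\psi)-2k(1/\tau-1)\,\nu(T\psi)+\OO(1/N).
\end{gather*}
The left side of \eqref{goal} equals $-\tau N\Delta M(v)=\tau Nk\,\omega(v)-\tau N\Delta M(\Xi\psi)$. By \eqref{loop} with $F=1$, this is
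\begin{gather}\label{goal2}
\tau Nk\,\omega(v)+k(1-\tau)\big(\omega(\psi')+2\nu(T\psi)\big)-\tau k^2\omega(T\psi)+\OO(1/N).
\end{gather}

By \eqref{facts}, $\omega(v')=\omega(yv'(y))=0$ and $T(v')=\partial_\theta G_\theta$. Let $\rho$ be the density of the equilibrium measure of $V_\theta$. Then \eqref{id2} shows that $\psi(\pm2)=0$ and $(\psi\rho)'=\partial_\theta\rho$. By \eqref{id1} it follows that $\omega(T\psi)=0$ and $T^2\psi=\psi/(\lambda^2-4)$. Therefore
\begin{gather*}
\nu(T\psi)=\int_{-2}^2\Big(\frac\psi{(\lambda^2-4)G_\theta}\Big)'\rho\dd\lambda=\int_{-2}^2\frac{\psi\rho'}{(4-\lambda^2)G_\theta}\dd\lambda=\frac12\,\omega\Big(\frac{\psi\rho'}\rho\Big).
\end{gather*}
Thus $\omega(\psi')+2\nu(T\psi)=\omega\big((\psi\rho)'/\rho\big)=\partial_\theta\,\omega(\log G_\theta)$, and \eqref{goal2} becomes \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{model},
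\begin{gather}\label{exact}
p_{N,k}(x)=\frac{N!}{(N-k)!}\prod_{i<j}(x_i-x_j)^\beta\prod_je^{-\tau NV(x_j)}\;\frac{Z^\R_{N-k}[W_x]}{Z^\R_N[1]} .
\end{gather}
Insert \eqref{JR} and Lemmas~\ref{ratioA} and~\ref{ratioB}, and note that $\eps$ is comparable to $\eps_N(x_k)$. The terms of order $N$ in the exponent add up to $-\tau N\sum_j\eta(x_j)$, and $H(\infty)$ cancels. By \eqref{jouk}, each pair $i<j$ contributes
\begin{gather*}
(x_i-x_j)^\beta(\varphi_i\varphi_j)^{-\beta}\Big(1-\frac1{\varphi_i\varphi_j}\Big)^{-2\beta}=\Big(\frac{\varphi_i-\varphi_j}{\varphi_i\varphi_j-1}\Big)^\beta .
\end{gather*}
Each $j$ retains the factor $\varphi_j^{-2\tau}(1-\varphi_j^{-2})^{1-3\tau}e^{(1-\tau)H(x_j)}$, which equals $\sigma_j^{1-3\tau}\big(e^{H(x_j)}/\varphi_j\big)^{1-\tau}$. This is the asserted formula. Relation \eqref{inttail} follows because $\eps_N$ is non-increasing.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

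If $t-2\le CN^{-2/3}$, then $\mathcal F_{N,k}(t)$ and $\eps_N(t)$ are bounded below, and \eqref{closed} is trivial. So we may assume that $\eps_N(t)$ is as small as we like. Let $d(x):=\min(x-2,1)$. In each of the three cases there is $t_1$ such that
\begin{gather}\label{etabounds}
\eta'(x)\ge c\,d(x)^{1/2},\qquad|\eta''(x)|/\eta'(x)^2\le C\,d(x)^{-3/2}\qquad(2<x<t_1),
\end{gather}
and such that $\eta_*:=\inf_{x\ge t_1}\eta(x)>\eta(t_0)$ when $t_1$ is finite.

In case a), take $t_1=2+\delta$ and $t_0$ close to $2$, and use \eqref{facts} and $(\mathbf A)$. In case b), $\eta'=V'-2g$ is increasing, and we take $t_1=t_0+1$. In case c), take $t_1=\infty$. Here $\eta'$ and $V'$ are comparable and bounded below on $[3,\infty)$, and $\eta''=V''+\OO(1)$ there. Hence $\eta''/\eta'^2$ is bounded at infinity if and only if $V''/V'^2$ is.

We integrate the formula of Theorem~\ref{thm1} over $x_1>\dots>x_k>t$. First suppose that $t_1<\infty$ and consider the part where $x_1\ge t_1$. The pair factors are at most $1$, and $\eta$ grows at least logarithmically. So this part is at most $N^Ce^{-\tau N(\eta_*+(k-1)\eta(t))}$. This is $\OO(e^{-cN})\mathcal F_{N,k}(t)$.

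On the remaining part we substitute $y_j=\tau N(\eta(x_j)-\eta(t))$. Let $A:=\sigma^{1-3\tau}(e^H/\varphi)^{1-\tau}$. The functions $A(x)$, $\varphi'(x)$ and $\varphi(x)\varphi(\tilde x)-1$, for any $\tilde x>2$, have logarithmic derivatives $\OO(1/d(x))$ in $x$; for $A$ we use \eqref{Hprime}. By \eqref{etabounds}, these functions and $\eta'$ have logarithmic derivatives $\OO(\eps_N(t))$ in $y$. The mean value theorem and $\varphi'/(\varphi^2-1)=\sigma^{-2}$ give
\begin{gather*}
\mathcal D_N(x_j)\dd x_j=\frac{\mathcal D_N(t)}{\tau N\eta'(t)}\,e^{-y_j+\OO(\eps_N(t)y_1)}\dd y_j,\qquad
\frac{\varphi_i-\varphi_j}{\varphi_i\varphi_j-1}=\frac{y_i-y_j}{\tau N\eta'(t)\sigma(t)^2}\,e^{\OO(\eps_N(t)y_1)} .
\end{gather*}
The upper limit for $y_1$ is at least $cN$. By the Laguerre form of Selberg's integral \cite[Chapter~4]{Fbook},
\begin{gather*}
\int_{y_1>\dots>y_k>0}\prod_{i<j}(y_i-y_j)^\beta e^{-\sum_jy_j}\dd y=c_k .
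\end{gather*}
Since $\eps_N(t)$ is small, the factors $e^{\OO(\eps_N(t)y_1)}$ change this integral by $\OO(\eps_N(t))$. This proves \eqref{closed} in all three cases.

It remains to prove necessity in c). For fixed $t\ge3$, the same substitution and Laplace's method give
\begin{gather*}
\lim_{N\to\infty}\tau N\bigg(\frac1{\mathcal F_{N,1}(t)}\int_t^\infty\mathcal D_N(x)\dd x-1\bigg)=\frac{(\log A)'(t)}{\eta'(t)}-\frac{\eta''(t)}{\eta'(t)^2} .
\end{gather*}
If \eqref{closed} holds uniformly for $k=1$, then by \eqref{inttail} this limit is bounded on $[3,\infty)$. The first term on the right is bounded there. Hence so is $\eta''/\eta'^2$, and with it $V''/V'^2$.\qed

\section{Proof of Theorem \ref{thm3}}\label{sec4}

Take $V=\lambda^2/2$, $k=1$, and $x=2+h$ with $C_0N^{-2/3}\le h\le\delta$. Put
\begin{gather*}
X:=1/\tau,\qquad R(\lambda):=\frac h{x-\lambda},\qquad Y_j:=M(R^j).
\end{gather*}
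Since $[R^j]_h\le C_jh$, Lemma~\ref{cond} bounds all moments of the $Y_j$ on $\{\Theta_h>0\}$. Define $a_i=a_i(h)$ and $b_i=b_i(h)$ by
\begin{gather*}
\sum_{i\ge0}a_iz^i=\frac{\sqrt h}{\sigma(x-hz)}=\big((1-z)(4+h(1-z))\big)^{-1/2},\qquad b_i:=h^{-3/2}\mu_0(R^i)\quad(i\ge2).
\end{gather*}
Then $b_i$ is the coefficient of $z^{i-1}$ in $h^{-1/2}/\varphi(x-hz)$. So $a_i$ and $b_i$ extend continuously to $h=0$, where
\begin{gather*}
\sum_{i\ge0}a_i(0)z^i=\frac1{2\sqrt{1-z}},\qquad\sum_{i\ge2}b_i(0)z^{i-1}=1-\sqrt{1-z}.
\end{gather*}

Expand $Tf$ and $\omega(f)$ for $f=1/(x-hz-\lambda)$ in powers of $z$. This gives
\begin{gather*}
T(R^j)=h^{-1/2}\sum_{i=1}^ja_{j-i}R^i,\qquad\omega(R^j)=\sqrt h\,a_{j-1}.
\end{gather*}
Moreover $R'=R^2/h$, $D(R^i)=h^{-1}\sum_{p=1}^iR^p\otimes R^{i+1-p}$, and $\eps L(R^i)=b_i+\eps Y_i=:\Lambda_i$ for $i\ge2$. Let $\Pi$ be a monomial in the $Y_p$. Equation \eqref{loopx} with $F=\Pi$ and $\psi=T(R^j)$ reads
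\begin{align}
\widetilde\E_x[Y_j\Pi]={}&\sum_{i=1}^ja_{j-i}\,\widetilde\E_x\bigg[\big((X-1)i-2\big)\Lambda_{i+1}\Pi+\eps\sum_{p=1}^iY_pY_{i+1-p}\Pi+X\sum_{p\ge1}p\,\Lambda_{i+p+1}\frac{\partial\Pi}{\partial Y_p}\bigg]\nonumber\\
&-\sqrt h\,a_{j-1}\widetilde\E_x[\Pi]+\OO(\eps^K).\label{rec}
\end{align}
Every monomial on the right either has smaller degree than $Y_j\Pi$ or carries a factor $\eps$. We use induction on $K$, starting from the moment bounds at $K=0$, and for fixed $K$ induction on the degree. This yields
\begin{gather*}
\widetilde\E_x[\Pi]=\sum_{n<K}\langle\Pi\rangle_n(h)\,\eps^n+\OO(\eps^K).
\end{gather*}
The coefficients are obtained by comparing powers of $\eps$ in \eqref{rec}. They do not depend on $N$ and are continuous on $[0,\delta]$. The same induction shows that $\langle\Pi\rangle_n(0)$ is a polynomial in $X$ with rational coefficients, of degree at most $n+\deg\Pi$. Put $y_n:=\langle Y_1\rangle_n(0)$. The recursion gives
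\begin{gather}\label{yvalues}
y_0=\frac{X-3}4,\qquad y_1=\frac{5X^2-27X+39}{32},\qquad y_2=\frac{30X^3-219X^2+573X-540}{128}.
\end{gather}

The term $\langle Y_1\rangle_0(h)/h$ is exactly the main term of \eqref{mean}. So \eqref{deriv} becomes
\begin{gather*}
\frac{\mathrm d}{\mathrm dx}\big(\log\widetilde Z(x)-S(x)\big)=\frac{2\tau}h\bigg(\sum_{n=1}^{K-1}\langle Y_1\rangle_n(h)\,\eps^n+\OO(\eps^K)\bigg).
\end{gather*}
We integrate from $x=2+sN^{-2/3}$, with $s\ge C_0$, to $2+\delta$. At the upper end the error in Lemma~\ref{ratioA} is $\OO(1/N)$. Together with \eqref{exact}, \eqref{JR} and Lemma~\ref{ratioB} this gives
\begin{gather*}
\log\frac{p_{N,1}(x)}{\mathcal D_N(x)}=-2\tau\sum_{n=1}^{K-1}\int_s^{\delta N^{2/3}}\langle Y_1\rangle_n\big(uN^{-2/3}\big)\,\frac{\mathrm du}{u^{1+3n/2}}+\OO\big(s^{-3K/2}\big)+\OO(1/N).
\end{gather*}
Let $N\to\infty$ with $s$ in a compact subset of $[C_0,\infty)$. By dominated convergence,
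\begin{gather*}
N^{-2/3}p_{N,1}\big(2+sN^{-2/3}\big)=\mathfrak f(s)\exp\big(\OO(s^{-3K/2})+o(1)\big),\\
\mathfrak f(s):=\frac{\Gamma(1+\tau)}{\pi(8\tau)^\tau}\,s^{(1-3\tau)/2}\exp\bigg(-\frac43\tau s^{3/2}-\tau\sum_{n=1}^{K-1}\frac{4y_n}{3n}s^{-3n/2}\bigg).
\end{gather*}
The constant in the $\OO$-term does not depend on the compact set. We integrate over $[s,s']$, use the convergence in law from \cite{RRV}, and let $s'\to\infty$. This gives
\begin{gather*}
\PP(\TW_\beta>s)=\big(1+\OO(s^{-3K/2})\big)\int_s^\infty\mathfrak f(u)\dd u .
\end{gather*}

It remains to expand the integral. With $\eps=s^{-3/2}$ we have $\mathfrak f'/\mathfrak f=-2\tau\sqrt s\,\big(1-\sum_{n<K}y_n\eps^{n+1}\big)$. Define
\begin{gather*}
w_0:=1,\qquad w_n:=\sum_{i<n}y_iw_{n-1-i}-\frac{3n-2}4Xw_{n-1}.
\end{gather*}
Then $w_n$ is a polynomial in $X$ with rational coefficients, of degree at most $n$, and
\begin{gather*}
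\frac{\mathrm d}{\mathrm ds}\bigg(\frac{\mathfrak f(s)}{2\tau\sqrt s}\sum_{n<K}w_n\eps^n\bigg)=-\mathfrak f(s)\big(1+\OO(\eps^K)\big).
\end{gather*}
Integrating proves the theorem, with
\begin{gather*}
R_n(X)=-\frac{4y_n}{3n}+X\cdot\Big(\text{coefficient of $\eps^n$ in }\log\sum_{i\ge0}w_i\eps^i\Big).
\end{gather*}
From \eqref{yvalues} we get $w_1=-\frac34$ and $w_2=\frac1{32}(5X^2-9X+57)$, which give the stated $R_1$ and $R_2$.

At fixed $h$, the functions $\langle Y_1\rangle_n(h)$ determine the $1/N$ expansion of $(\log p_{N,1})'$, and the $y_n$ give the leading singularities of its coefficients at the edge. These are the quantities from which the polynomials of \cite{BN} are built, so the two sequences coincide.\qed

\appendix
\section{Bounds for the unconditioned ensemble}\label{app}

Here we prove Lemma~\ref{apriori}. We work under $\PP$, so $M$ has total mass zero.

\begin{Lemma}\label{macro}
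For every open set $\mathcal U\supset[-2,2]$, the probability that some particle lies outside $\mathcal U$ is at most $Ce^{-cN}$. Moreover, there is $m\ge5$ such that $\|M(f)\|_q\le C_q\|f\|_{C^m}$ for all $q$ and all smooth $f$ on $J$.
\end{Lemma}

\begin{proof}
\emph{Concentration.} Let $\ell_r(x):=-\frac12\log(x^2+r^2)$. Then $\ell_r\le\ell_0$ and $\int_\R(\ell_0-\ell_r)\dd x=\pi r$. The density of the unlabelled particles is proportional to
\begin{gather*}
\exp\big(-\tau\mathcal E-\tau NL(\eta)\big),\qquad\mathcal E:=\iint_{x\ne y}\ell_0(x-y)\dd M(x)\dd M(y).
\end{gather*}
Jensen's inequality with respect to $\mu^{\otimes N}$ shows that the normalizing constant is at least $e^{-CN}$. Replace $\ell_0$ by $\ell_{1/N}$ and use that $\mu$ has a bounded density. This gives $\mathcal E\ge\mathcal A-N\log N-CN$, where
\begin{gather*}
\mathcal A:=\iint\ell_{1/N}(x-y)\dd M(x)\dd M(y)=\int_0^\infty\big|M(e^{i\xi\,\cdot})\big|^2e^{-\xi/N}\frac{\mathrm d\xi}\xi .
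\end{gather*}
Hence $\E e^{\tau\mathcal A}\le e^{CN\log N}$.

Let $\mathcal B:=\sup\{|M(f)|:\|f\|_{C^1}\le1\}$. Extend $f$ to $\R$ with bounded $H^1$ norm, and split its Fourier integral at $|\xi|=N$. Cauchy--Schwarz gives $\mathcal B\le C\sqrt{\mathcal A+N}$. Therefore
\begin{gather*}
\|\mathcal B\|_q\le C\sqrt{N\log N},\qquad\PP\big(\mathcal B>N^{2/3}\big)\le Ce^{-N}.
\end{gather*}

\emph{Outliers.} In the unlabelled ensemble, single out one particle, and let $M'$ be $M$ with this particle removed. Given the others, its density on $J$ is proportional to
\begin{gather*}
\exp\big(-\tau N\eta(x)-2\tau M'(\ell_0(x-\cdot))\big).
\end{gather*}
Outside an event of probability $Ce^{-N}$ that depends only on the other particles, $|M'(f)|\le2N^{2/3}\|f\|_{C^1}$ for all $f$. With $r=N^{-1/6}$ we then have
\begin{gather*}
-M'(\ell_0(x-\cdot))\le-M'(\ell_r(x-\cdot))+CNr\le CN^{5/6}.
\end{gather*}
Since $\ell_0*\mu\in C^1(J)$, Jensen's inequality with respect to $\mu$ bounds the normalizing constant below by $\exp(-CN^{2/3})$. As $\eta\ge c$ on $J\setminus\mathcal U$, a union bound proves the first claim.

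It follows that \eqref{loop} holds under $\PP$ without any support condition, up to an error $\OO(e^{-cN})$, provided that $F$, $\psi$ and their first derivatives are bounded by a power of $N$. To see this, apply \eqref{loop} to $\Theta_\delta F$.

\emph{Bootstrap.} Suppose that $\|M(f)\|_q\le C_qR\|f\|_{C^m}$ for all $q$ and $f$, with some number $R\ge1$. Let $f$ be real with $\|f\|_{C^{2m+5}}\le1$. By \eqref{fourier}, $\|M^{\otimes2}(D\psi_f)\|_{2q}\le CR^2$. Apply \eqref{loop} with $\psi=\psi_f$ and $F=M(f)^{2q-1}$. For $w:=\|M(f)\|_{2q}$, H\"older's inequality gives
\begin{gather*}
w^{2q}\le C(1+R^2/N)w^{2q-1}+Cw^{2q-2}+Ce^{-cN}.
\end{gather*}
So $w\le C(1+R^2/N)$. Starting from $R=\sqrt{N\log N}$, one step gives $R=\log N$ and a second gives $R=1$.
\end{proof}

\begin{Lemma}\label{meso}
There is $\kappa_0\in(0,\delta/4)$ such that, for $N^{-1}\le\kappa\le\kappa_0$, $|z-2|\le\kappa$ and $y:=|\im z|>0$, the random variable $U(z):=M\big(1/(z-\cdot)\big)$ satisfies $\|U(z)\|_q\le C_q\kappa/y^2$.
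\end{Lemma}

\begin{proof}
We may assume that $\im z>0$. If $y<N^{-2}$, the bound $|U|\le2N/y$ suffices. So let $y\ge N^{-2}$ and $\psi:=1/(z-\lambda)$. Let $\zeta$ be the value at $z$ of the Taylor polynomial of $V'$ of degree $m$ at $\re z$, with $m$ from Lemma~\ref{macro}. Then
\begin{gather*}
\Xi\psi=(\zeta-2g(z))\psi+f,\qquad f:=\frac{V'(\lambda)-\zeta}{z-\lambda}.
\end{gather*}
Taylor's theorem and $|z-\lambda|\ge|\lambda-\re z|$ show that $\|f\|_{C^m}\le C$ uniformly in $z$. Put
\begin{gather*}
E:=N(\zeta-2g(z)),\qquad Y:=U(E-U),\qquad B:=N\sqrt\kappa+|U| .
\end{gather*}
The density of $\mu$ is H\"older continuous on $\R$ with exponent $\frac12$. By Privalov's theorem, so is $g$ on the closed upper half plane. Since $V'(2)=2g(2)$, we obtain $|E|\le CN\sqrt\kappa$ and $|\im g(z)|\le C\sqrt\kappa$. Hence
\begin{gather*}
L(|\psi|^2)=-y^{-1}\im\big(Ng(z)+U\big)\le CB/y,\qquad L(|\psi|^3)\le CB/y^2,\qquad N\le B/y .
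\end{gather*}
Because $D\psi=\psi\otimes\psi$, equation \eqref{loop} reads
\begin{gather*}
\tau\E[FY]=\E\big[F\big((1-\tau)L(\psi^2)-\tau NM(f)\big)+\partial_\psi F\big]+\OO(e^{-cN}).
\end{gather*}
Take $F=Y^{q-1}\overline Y^{\,q}$. Both $|\partial_\psi Y|$ and $|\partial_\psi\overline Y|$ are at most $|E-2U|\,L(|\psi|^3)\le CB^2/y^2$. By H\"older's inequality and Lemma~\ref{macro},
\begin{gather*}
\|Y\|_{2q}^{2q}\le C\|Y\|_{2q}^{2q-1}\frac{\|B\|_{2q}}y+C\|Y\|_{2q}^{2q-2}\frac{\|B\|_{2q}^2}{y^2}+Ce^{-cN}.
\end{gather*}
Thus $\|Y\|_{2q}\le C\|B\|_{2q}/y$.

Next, $E-U=N\zeta-Ng(z)-L(\psi)$. Here $\im L(\psi)\le0$, $|\im\zeta|\le Cy$, and
\begin{gather*}
-\im g(z)\ge\frac{y\,\mu([2-\kappa,2])}{4\kappa^2}\ge\frac{cy}{\sqrt\kappa}.
\end{gather*}
If $\kappa_0$ is small, it follows that $|E-U|\ge cNy/\sqrt\kappa$. Therefore $B\le CN\sqrt\kappa+|E-U|\le C(\kappa/y)|E-U|$, and
\begin{gather*}
\|UB\|_{2q}\le C(\kappa/y)\|Y\|_{2q}\le C(\kappa/y^2)\|B\|_{2q}.
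\end{gather*}
The left side is at least $\max\big(N\sqrt\kappa\,\|U\|_{2q},\|U\|_{2q}^2\big)\ge\frac12\|U\|_{2q}\|B\|_{2q}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{apriori}]
Let $N^{-2/3}\le\kappa\le\kappa_0$. Suppose that $f$ is supported in $|\lambda-2|\le\kappa/2$, with $|f^{(j)}|\le C\kappa^{-j}$ for $j\le5$. Then $f$ has an almost analytic extension $\tilde f$, supported in $|z-2|\le\kappa$, with $|\bar\partial\tilde f|\le C|\im z|^4\kappa^{-5}$. The Helffer--Sj\"ostrand formula gives
\begin{gather*}
M(f)=-\frac1\pi\int\bar\partial\tilde f(z)\,U(z)\dd^2z,\qquad M^{\otimes2}(Df)=-\frac1\pi\int\bar\partial\tilde f(z)\,U(z)^2\dd^2z .
\end{gather*}
By Lemma~\ref{meso},
\begin{gather}\label{HS}
\|M(f)\|_q\le C,\qquad\|M^{\otimes2}(Df)\|_q\le C/\kappa .
\end{gather}

Fix an integer $p\ge2$ and put $\eps_\kappa:=N^{-1}\kappa^{-3/2}\le1$. Choose equally spaced nested intervals
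\begin{gather*}
[2+\kappa/8,\,2+\kappa/4]=\mathcal I_0\subset\mathcal I_1\subset\dots\subset\mathcal I_p=[2+\kappa/16,\,2+\kappa/2],
\end{gather*}
and let $\pi_j$ be the probability that $\mathcal I_j$ contains a particle. Let $\psi_j\ge0$ be equal to $1$ on $\mathcal I_j$ and supported in the interior of $\mathcal I_{j+1}$, with $i$th derivative $\OO(\kappa^{-i})$. As $\psi_j$ vanishes on $[-2,2]$, we have $\Xi\psi_j=\eta'\psi_j$. So \eqref{loop} with $F=1$ gives
\begin{gather*}
cN\sqrt\kappa\,\pi_j\le\tau N\,\E L(\eta'\psi_j)=\E\big[(1-\tau)M(\psi_j')+\tau M^{\otimes2}(D\psi_j)\big].
\end{gather*}
The random variable on the right vanishes unless $\mathcal I_{j+1}$ contains a particle. By \eqref{HS} its $L^p$ norm is at most $C/\kappa$. Hence $\pi_j\le C\eps_\kappa\pi_{j+1}^{1-1/p}$. Since $\sum_{j<p}(1-1/p)^j\ge p/2$, iteration gives $\pi_0\le C\eps_\kappa^{p/2}$. As $p$ is arbitrary,
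\begin{gather*}
\|L(\mathcal I_0)\|_q\le\|M(\psi_0)\|_{2q}\,\pi_0^{1/(2q)}\le C\eps_\kappa^K .
\end{gather*}
Sum this over $\kappa=2^ih\le\kappa_0$, $i\ge0$, and use Lemma~\ref{macro} beyond $2+\kappa_0/8$ and below $-2-\delta/4$. The number $\mathcal N$ of particles outside $[-2-\delta/4,\,2+h/4]$ therefore satisfies $\|\mathcal N\|_q\le C\eps^K$. Together with Lemma~\ref{macro} this proves i).

For ii), let $[f]_h\le1$. A smooth dyadic partition of unity splits $f$ into pieces of three kinds.
\begin{itemize}
\item One piece vanishes on $[-2-\delta/4,\,2+h/4]$ and is bounded by $1/h$. It contributes at most $\mathcal N/h$ to $|M(f)|$.
\item One piece has $C^m$ norm $\OO(1)$. By Lemma~\ref{macro} it contributes $\OO(1)$ in $L^q$.
\item For each $\kappa=2^ih\le\kappa_0$ with $i\ge1$, one piece is supported in $|\lambda-2|\le\kappa/2$ and has $j$th derivative $\OO(\kappa^{-1-j})$. By \eqref{HS} it contributes $\OO(1/\kappa)$ in $L^q$.
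\end{itemize}
The sum of these bounds is $\OO(1/h)$.
\end{proof}

\end{document}
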